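\documentclass[letterpaper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mB}{\mathbf{B}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mN}{\mathbf{N}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\vb}{\bm{b}}
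\newcommand{\vc}{\bm{c}}
\newcommand{\vd}{\bm{d}}
\newcommand{\ve}{\bm{e}}
\newcommand{\vf}{\bm{f}}
\newcommand{\vg}{\bm{g}}
\newcommand{\vh}{\bm{h}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}
\newcommand{\vr}{\bm{r}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\vz}{\bm{z}}
\newcommand{\bx}{\bar{\bm{x}}}
\newcommand{\bz}{\bar{\bm{z}}}
\newcommand{\xs}{\bm{x}^{\ast}}
\newcommand{\vzero}{\bm{0}}
\newcommand{\vone}{\bm{1}}
\newcommand{\pr}{\mathbf{pr}}

\title{A Short Proof of the Accelerated Local Push Bound for PageRank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cui, Wei, and Yang (preprint 2026) proved that an $\eps$-approximate PageRank vector with teleportation parameter $\alpha$ and support volume at most $2/\eps$ can be found in $\tO\bigl(\min\{1/(\sqrt{\alpha}\,\eps),\,1/\eps^2\}\bigr)$ time with high probability.
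We give a short, self-contained proof of this theorem.

The algorithm is a single run of Nesterov's method, with a soft threshold that is lowered slightly in every round.
It is deterministic, calls no linear-system solver, and imposes no constraint on its iterates other than nonnegativity.
The analysis applies one energy identity in two inner products.
The first application gives convergence, and the second shows that an average round touches $O(1/\eps)$ edges.
\end{abstract}

\section{Introduction}

The PageRank vector~\cite{BP98} of a seed node describes where a random walk from the seed ends, if it stops with probability $\alpha$ before each move.
Andersen, Chung, and Lang (ACL)~\cite{ACL07} showed how to approximate this vector to accuracy $\eps$ in $O(1/(\alpha\eps))$ time, however large the graph is.
Their \textit{local push} method has become a standard subroutine in local graph algorithms.
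Accelerated gradient methods solve the global PageRank system in $\tO(1/\sqrt{\alpha})$ iterations, and Fountoulakis and Yang~\cite{FY22} asked whether a local algorithm can gain the same factor.
The obstacle is that momentum can activate nodes outside the support of the solution, including nodes of high degree~\cite{FM26}.

The question was recently answered in the affirmative.
Cui, Wei, and Yang~\cite{CWY26} obtained the bound $\tO\bigl(\min\{1/(\sqrt{\alpha}\,\eps),1/\eps^2\}\bigr)$ by refining the active-set method of~\cite{WY26}.
Each of their iterations calls a nearly-linear-time solver for symmetric diagonally dominant (SDD) systems~\cite{ST14}.
Their proof compares blocks of iterations while tracking the errors of the solver.
Concurrently, Zhou~\cite{Zho26} gave two algorithms.
One also uses SDD solves, and is analyzed through block Cholesky factorization and Chebyshev polynomials.
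The other is deterministic and attains the $1/\sqrt{\alpha}$ dependence without a solver.
It works in stages, accelerates each correction inside a box with a cap on its mass, and needs a threshold-reporting data structure.
Later, Li, Xu, Yang, and Zhou~\cite{LXYZ26} reached $\eps^{-1-o(1)}$ expected work by a recursive algorithm, in a model with idealized exact solves.

In this paper, we show that the theorem of~\cite{CWY26} needs none of this machinery.
A textbook accelerated iteration is already local if its threshold starts near $1$ and decays at the rate at which the iteration converges.
The full proof is in Sections~\ref{sec:prelim} and~\ref{sec:alg}, and it uses only elementary linear algebra.

\subsection{Problem Formulation}

Let $G=(V,E)$ be a simple connected undirected graph, unweighted and with at least two nodes.
Its adjacency matrix, degree matrix, and degree vector are $\mA$, $\mD$, and $\vd$, and $\ve_v$ is the indicator vector of a node $v$.
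For $S\subseteq V$, put $\vol(S):=\sum_{v\in S}\vd(v)$, and let $\partial S$ be the set of nodes outside $S$ that have a neighbor in $S$.
A degree query, a neighbor query, and an operation on real numbers each cost one unit of time.
Inequalities between vectors are entrywise.

For $\alpha\in(0,1)$ and $\vs\in\R^V$, the PageRank vector $\pr_\alpha(\vs)$ is the solution $\vp$ of $\vp=\alpha\vs+(1-\alpha)\mA\mD^{-1}\vp$.

\begin{definition}[\cite{ACL07}]
A vector $\vp\ge\vzero$ is an \emph{ACL $\eps$-approximate PageRank vector} for the seed $s$ if $\vp=\pr_\alpha(\ve_s-\vr)$ for some $\vr$ with $\vzero\le\vr\le\eps\vd$.
\end{definition}

If $\eps\ge1$, the zero vector qualifies, so we assume $\eps<1$.
The closely related \textit{$\ell_1$-regularized PageRank problem}~\cite{FRS19}, in the scaling of~\cite{CWY26}, asks for a minimizer of
\[
\psi_\rho(\vx):=\tfrac12\,\vx^\top\bigl(\mD-(1-\alpha)\mA\bigr)\vx-\alpha\,\vx(s)+\alpha\rho\,\|\mD\vx\|_1 .
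\]

\subsection{Our Main Results}

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $s\in V$ and $\alpha,\eps\in(0,1)$, returns an ACL $\eps$-approximate PageRank vector with support volume at most $2/\eps$ in time
\[
O\Bigl(\min\Bigl\{\frac{1}{\sqrt{\alpha}\,\eps},\frac{1}{\eps^2}\Bigr\}\log^2\frac{2}{\eps}\Bigr).
\]
\end{theorem}

This implies the main theorem of Cui, Wei, and Yang~\cite[Theorem~1.2]{CWY26}.
That theorem has the same output guarantee, but allows a failure probability $\delta$ and has $\polylog\frac{1}{\alpha\eps\delta}$ in place of $\log^2\frac2\eps$.
One of our two logarithms only pays for storing sparse vectors in search trees.

The same iteration gives the bound requested in~\cite{FY22}, first proved in~\cite{CWY26,Zho26}.

\begin{corollary}\label{cor:reg}
Given $s\in V$ and $\alpha,\rho,\xi\in(0,1)$, one can deterministically compute in $O\bigl(\frac{1}{\sqrt{\alpha}\,\rho}\log^2\frac{2}{\alpha\rho\xi}\bigr)$ time a vector $\tilde{\vx}$ with $\psi_\rho(\tilde{\vx})\le\min\psi_\rho+\xi$.
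Moreover, $\mD\tilde{\vx}$ is an ACL $2\rho$-approximate PageRank vector with support volume at most $1/\rho$.
\end{corollary}

For the regularized problem, \cite[Theorem~1.3]{CWY26} also gives an $\tO(1/\rho^2)$ bound and a bound in terms of the optimal support.
We do not reprove those two bounds.

\subsection{Technical Overview}

In round $t$, each node $v$ pushes an amount $\vz_t(v)\ge0$ along its edges.
It obtains this amount by adjusting its previous push, subtracting a threshold $\lambda_t$, and rounding negative values up to zero.
The threshold is $\lambda_t=\eps/2+(1+\theta)^{-t}$, where $\theta\approx\sqrt{\alpha}$.
The cost of the algorithm is the total volume of the supports of the vectors $\vz_t$.

Without thresholding, the iteration is linear and shrinks a quadratic energy by a factor $(1-\theta)^2$ per round.
Thresholding adds one error term.
We first center the energy at the regularized solution.
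The error term is then $O((1+\theta)^{-t}/\theta)$, so $\tO(1/\theta)$ rounds suffice.

We then center the energy at the exact PageRank vector, and measure it in the inner product given by the PageRank matrix.
Because this matrix has nonpositive off-diagonal entries, the error term is now $O(\theta\lambda_t)$, and the energy stays below $2\lambda_t$.
It follows that the adjustments raise the total mass of $\vz_t$ by $O(1)$ per round, while the threshold removes $\Omega(\eps)$ mass per unit of support volume.
So the average support volume is $O(1/\eps)$.

Finally, the $1/\eps^2$ bound holds because $\theta$ never has to be smaller than a constant times $\eps$.
A solution for teleportation parameter $\Theta(\eps^2)$ can be rescaled and shifted into a solution for any smaller one.

\subsection{Other Related Work}

The closest earlier work is the deterministic algorithm of Zhou~\cite{Zho26}.
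Three ideas that we use appear there: lowering the regularization gradually, analyzing one recurrence with two energies, and bounding the cumulative volume without confining the iterates to the optimal support.
Our contribution is a version of this plan with no stages, box, mass cap, or threshold reporter, in which both energy bounds come from one identity.
We also obtain the $1/\eps^2$ bound without a solver, whereas~\cite{WY26,CWY26,Zho26} use SDD solves for it.

The iteration is Nesterov's method for strongly convex functions~\cite{Nes04}, with the projection applied to the auxiliary sequence as in Auslender and Teboulle~\cite{AT06}.
Its energy is a variant of the usual Lyapunov function.
Xiao and Zhang~\cite{XZ13} decreased an $\ell_1$ penalty geometrically to keep proximal-gradient iterates sparse.
Charging work to removed mass goes back to~\cite{ACL07}.
An $O(1/\eps)$ bound on node potentials, like the one in our proof of Theorem~\ref{thm:main}, is also used in~\cite{LXYZ26}.
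An earlier accelerated local method, with a worse dependence on the sparsity parameter, is given in~\cite{MWP23}.

\subsection{Future Directions}

The active-set methods inspect only $O(1/\eps)$ edges.
Our analysis bounds the number of inspected edges only by the running time, and we do not know whether our algorithm inspects $\tO(1/\eps)$ distinct edges.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes a normalization and recalls the regularized solution.
Section~\ref{sec:alg} states the algorithm, proves the two energy bounds, and derives Theorem~\ref{thm:main} and Corollary~\ref{cor:reg}.

\section{Preliminaries}\label{sec:prelim}

We use the degree-weighted inner product $\ip{\vx}{\vy}:=\sum_v\vd(v)\vx(v)\vy(v)$, and write $\|\vx\|^2:=\ip{\vx}{\vx}$ and $\|\vx\|_{\mB}^2:=\ip{\vx}{\mB\vx}$.
Note that $|\vx(v)|\le\|\vx\|$ for every $v$.
The entrywise positive part of $\vx$ is $(\vx)_+$.

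The lazy walk matrix $\mW:=\frac12(\mI+\mD^{-1}\mA)$ has nonnegative entries and satisfies $\mW\vone=\vone$.
It is self-adjoint for this inner product, with eigenvalues in $[0,1]$.
Given $\theta\in(0,1)$, define
\[
\mN:=\mI-\mW,\qquad
\mM:=\theta^2\mI+(1-\theta^2)\mN=\mI-(1-\theta^2)\mW,\qquad
\vb:=\frac{\ve_s}{\vd(s)},\qquad
\vr(\vx):=\vb-\mM\vx .
\]
Polynomials in $\mN$ commute, and semidefinite inequalities between them can be checked on the eigenvalues of $\mN$.
For example, $\theta^2\mI\preceq\mM$ and $\mN\preceq\mM\preceq\mI$.
The definitions also give
\begin{gather}
\ip{\vone}{\vb}=1\quad\text{and}\quad\ip{\vone}{\mM\vx}=\theta^2\ip{\vone}{\vx},\label{eq:mass}\\
(\mM\vx)(v)\le0\quad\text{whenever }\vx\ge\vzero\text{ and }\vx(v)=0.\label{eq:sign}
\end{gather}

\subsection{Properties of PageRank}

Let $a:=\alpha/(2-\alpha)$.
Then $\mD-(1-\alpha)\mA=\frac{\alpha}{a}\,\mD\bigl(\mI-(1-a)\mW\bigr)$, so every $\vf\in\R^V$ satisfies
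\begin{equation}\label{eq:lazy}
\mD\vf=\pr_\alpha(\ve_s-\mD\vr_{\vf}),\qquad\text{where}\quad\vr_{\vf}:=\vb-\tfrac1a\bigl(\mI-(1-a)\mW\bigr)\vf .
\end{equation}
Thus $\mD\vf$ is an ACL $\eps$-approximate PageRank vector if $\vf\ge\vzero$ and $\vzero\le\vr_{\vf}\le\eps\vone$.
When $\theta^2=a$ and $\vf=a\vy$, we have $\vr_{\vf}=\vr(\vy)$.

For $\lambda\in(0,1)$, let $\xs$ minimize the strongly convex function $F(\vx):=\frac12\|\vx\|_{\mM}^2-\ip{\vb-\lambda\vone}{\vx}$ over $\vx\ge\vzero$.
The following facts are known~\cite{FRS19}, and we include their proof.

\begin{lemma}\label{lem:opt}
We have $\vzero\le\vr(\xs)\le\lambda\vone$, and $\vr(\xs)$ equals $\lambda$ on $\supp(\xs)$.
Moreover, $\ip{\vone}{\xs}\le1/\theta^2$ and $\vol(\supp(\xs))\le1/\lambda$.
\end{lemma}

\begin{proof}
The gradient of $F$ at $\xs$ is $\lambda\vone-\vr(\xs)$.
By optimality it is nonnegative and vanishes on $\supp(\xs)$.
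Off the support, $\vr(\xs)\ge0$ by~\eqref{eq:sign}.
Now~\eqref{eq:mass} gives $1=\theta^2\ip{\vone}{\xs}+\ip{\vone}{\vr(\xs)}\ge\theta^2\ip{\vone}{\xs}+\lambda\vol(\supp(\xs))$.
\end{proof}

\section{The Momentum Push Algorithm}\label{sec:alg}

\subsection{Algorithm Description and Basic Properties}

Algorithm~\ref{alg:push} approximates $\xs$ from below, to within $2\eta$ in every entry.
It uses the parameters
\[
\gamma:=1-\theta,\qquad\lambda_t:=\lambda+(1+\theta)^{-t}.
\]
Since $\gamma(1+\theta)\le1$ and $1+\theta\le2$, they satisfy $\gamma\lambda_{t-1}\le\lambda_t$ and $\lambda_{t-1}\le2\lambda_t$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\texttt{MomentumPush}(s,\theta,\lambda,\eta)$}\label{alg:push}
\KwIn{seed $s\in V$, rate $\theta\in(0,1)$, final threshold $\lambda\in(0,1)$, accuracy $0<\eta\le\lambda/2$}
$T\gets\bigl\lceil\log_{1+\theta}\bigl(2/(\theta^4\eta^2)\bigr)\bigr\rceil$, \quad $\vx_0\gets\vzero$, \quad $\vz_0\gets\vzero$\;
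\For{$t\gets1$ \KwTo $T$}{
$\vw_t\gets\vb+\gamma\bigl(\vz_{t-1}-\mN(\vx_{t-1}+\vz_{t-1})\bigr)$\;
$\vz_t\gets(\vw_t-\lambda_t\vone)_+$\;
$\vx_t\gets\gamma\vx_{t-1}+\vz_t$\;
}
\Return{$\vy:=(\vz_T/\theta-\eta\vone)_+$}\;
\end{algorithm}

Let $S_t:=\supp(\vz_t)$.
We first check that a round only has to look at these sets and their neighbors.

\begin{lemma}\label{lem:local}
Round $t$ can be carried out with $O\bigl(1+\vol(S_{t-1})+\vol(S_t)\bigr)$ arithmetic, graph, and dictionary operations.
\end{lemma}

\begin{proof}
We claim that $S_t\subseteq U_t:=\{s\}\cup S_{t-1}\cup\partial S_{t-1}$.
This is clear for $t=1$, as $\vw_1=\vb$.
Let $t\ge2$ and $v\notin U_t$.
Then $\vb$, $\vz_{t-1}$, and $\mN\vz_{t-1}$ vanish at $v$.
Using $\mW\vz_{t-2}\ge\vzero$, we get
\[
\vw_t(v)=-\gamma^2(\mN\vx_{t-2})(v)\le\gamma\,\vw_{t-1}(v)\le\gamma\lambda_{t-1}\le\lambda_t ,
\]
so $v\notin S_t$.

Instead of $\vx_t$, store $\vq_t:=\gamma^{-t}\mN\vx_t=\vq_{t-1}+\gamma^{-t}\mN\vz_t$.
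One scan of the edges at $S_{t-1}$ evaluates $\vw_t=\vb+\gamma\mW\vz_{t-1}-\gamma^t\vq_{t-1}$ on $U_t$, which determines $\vz_t$.
One scan of the edges at $S_t$ turns $\vq_{t-1}$ into $\vq_t$ in place.
\end{proof}

\subsection{Bounding the Error and the Total Volume}

Let $\vm_t:=\vw_t-\vz_t$ be the part of $\vw_t$ removed by the threshold.
Then
\begin{equation}\label{eq:cut}
\vm_t\le\lambda_t\vone,\qquad\text{with equality on }S_t .
\end{equation}
Given a center $\vc\in\R^V$ and a matrix $\mB\in\{\mI,\mM\}$, define the deviations and the energy
\[
\bx_t:=\vx_t-\vc,\qquad\bz_t:=\vz_t-\theta\vc,\qquad\Phi_t:=\|\bz_t\|_{\mB}^2+\|\bx_t\|_{\mB\mN}^2 .
\]
Since $\gamma\theta=\theta-\theta^2$ and $\gamma(1+\theta)=1-\theta^2$, the updates can be written as
\begin{equation}\label{eq:centered}
\vw_t=\theta\vc+\vr(\vc)+\gamma\bigl(\bz_{t-1}-\mN(\bx_{t-1}+\bz_{t-1})\bigr),\qquad\bx_t=\gamma\bx_{t-1}+\bz_t .
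\end{equation}

\begin{lemma}\label{lem:energy}
Suppose that $\mu_0\ge\ip{\vc}{\mB\mM\vc}$ and that, for all $t\ge1$,
\[
\mu_t\ge\gamma\mu_{t-1}\qquad\text{and}\qquad\ip{\vr(\vc)-\vm_t}{\mB\bz_t}\le\theta\mu_t .
\]
Then $\Phi_t\le2\mu_t$ for all $t\ge0$.
\end{lemma}

\begin{proof}
First, $\Phi_0=\ip{\vc}{\mB(\theta^2\mI+\mN)\vc}\le2\ip{\vc}{\mB\mM\vc}\le2\mu_0$.
For $t\ge1$, abbreviate $\vx:=\gamma\bx_{t-1}$, $\vz:=\gamma\bz_{t-1}$, and $\vh:=\vr(\vc)-\vm_t$.
By~\eqref{eq:centered}, $\bz_t-\vz=\vh-\mN(\vx+\vz)$ and $\bx_t=\vx+\bz_t$.
Therefore
\begin{align*}
\|\bz_t\|_{\mB}^2-\|\vz\|_{\mB}^2&=2\ip{\vh-\mN\vx-\mN\vz}{\mB\bz_t}-\|\bz_t-\vz\|_{\mB}^2,\\
\|\bx_t\|_{\mB\mN}^2-\|\vx\|_{\mB\mN}^2&=2\ip{\mN\vx}{\mB\bz_t}+\|\bz_t\|_{\mB\mN}^2 .
\end{align*}
Adding these, completing the square, and using $\mI-\mN=\mW$ gives the identity
\[
\Phi_t-\gamma^2\Phi_{t-1}=2\ip{\vh}{\mB\bz_t}-\|\bz_t-\vz\|_{\mB\mW}^2-\|\vz\|_{\mB\mN}^2 .
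\]
By induction, $\Phi_t\le2\gamma^2\mu_{t-1}+2\theta\mu_t\le2(\gamma+\theta)\mu_t=2\mu_t$.
\end{proof}

The first application of Lemma~\ref{lem:energy} gives convergence.

\begin{lemma}\label{lem:error}
The output satisfies $\vzero\le\vy\le\xs\le\vy+2\eta\vone$ and $\vzero\le\vr(\vy)\le(\lambda+2\eta)\vone$.
\end{lemma}

\begin{proof}
Take $\vc=\xs$, $\mB=\mI$, and $\mu_t=(1+\theta)^{-t}/\theta^2$.
Lemma~\ref{lem:opt} gives $\ip{\xs}{\mM\xs}\le\ip{\xs}{\vb}\le\ip{\vone}{\xs}\le\mu_0$.
Together with~\eqref{eq:cut}, it also gives
\[
\ip{\vr(\xs)-\vm_t}{\bz_t}=\ip{\vr(\xs)-\vm_t}{\vz_t}+\theta\ip{\vm_t-\vr(\xs)}{\xs}\le0+\theta(\lambda_t-\lambda)\ip{\vone}{\xs}\le\theta\mu_t .
\]
By Lemma~\ref{lem:energy} and the choice of $T$, we get $\|\vz_T/\theta-\xs\|^2\le2\mu_T/\theta^2\le\eta^2$.
Hence $\vzero\le\vy\le\xs\le\vy+2\eta\vone$.

The vector $\vr(\vy)-\vr(\xs)=(\xs-\vy)-(1-\theta^2)\mW(\xs-\vy)$ is a difference of two vectors with entries in $[0,2\eta]$.
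So $\vr(\vy)\le(\lambda+2\eta)\vone$, and $\vr(\vy)\ge\lambda-2\eta\ge0$ on $\supp(\vy)\subseteq\supp(\xs)$.
At all other nodes, $\vr(\vy)\ge0$ by~\eqref{eq:sign}.
\end{proof}

The second application gives locality.

\begin{lemma}\label{lem:volume}
We have $\sum_{t=1}^T\vol(S_t)\le8T/\lambda$.
\end{lemma}

\begin{proof}
Take $\vc=\mM^{-1}\vb$, $\mB=\mM$, and $\mu_t=\lambda_t$.
Then $\vr(\vc)=\vzero$ and $\ip{\vc}{\mB\mM\vc}=\|\vb\|^2\le1\le\lambda_0$.
The vector $-\mM\bz_t=\theta\vb-\mM\vz_t$ is nonnegative outside $S_t$, by~\eqref{eq:sign}.
So~\eqref{eq:cut} and~\eqref{eq:mass} give
\[
\ip{\vr(\vc)-\vm_t}{\mM\bz_t}=\ip{\vm_t}{\theta\vb-\mM\vz_t}\le\lambda_t\ip{\vone}{\theta\vb-\mM\vz_t}\le\theta\lambda_t .
\]
Lemma~\ref{lem:energy} now shows that $\Phi_t\le2\lambda_t$.

Consider the adjustment $\vg_t:=\vw_t-\vz_{t-1}$.
By~\eqref{eq:centered}, $\vg_t=-(\theta\mI+\gamma\mN)\bz_{t-1}-\gamma\mN\bx_{t-1}$.
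We have $(\theta\mI+\gamma\mN)^2\preceq\mM$, because $((1-\nu)\theta+\nu)^2\le(1-\nu)\theta^2+\nu$ for $\nu\in[0,1]$.
We also have $\mN^2\preceq\mM\mN$.
Hence
\[
\|\vg_t\|^2\le2\Phi_{t-1}\le4\lambda_{t-1}\le8\lambda_t .
\]
For $v\in S_t$, the AM--GM inequality gives
\[
\vz_t(v)-\vz_{t-1}(v)=\vg_t(v)-\lambda_t\le\frac{\vg_t(v)^2}{2\lambda_t}-\frac{\lambda_t}{2}.
\]
For $v\notin S_t$, the left side is at most zero.
Summing with weights $\vd(v)$ yields
\[
\ip{\vone}{\vz_t}-\ip{\vone}{\vz_{t-1}}\le4-\frac{\lambda}{2}\vol(S_t).
\]
Now sum over $t$, and use $\vz_0=\vzero$ and $\vz_T\ge\vzero$.
\end{proof}

\subsection{Establishing the Main Results}

By Lemmas~\ref{lem:local} and~\ref{lem:volume}, Algorithm~\ref{alg:push} performs $O(T/\lambda)$ operations.
With balanced search trees as dictionaries, its running time is
\begin{equation}\label{eq:time}
O\Bigl(\frac{T}{\lambda}\log\frac{T}{\lambda}\Bigr)=O\Bigl(\frac{1}{\theta\lambda}\log^2\frac{1}{\theta\eta}\Bigr).
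\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:push} with
\[
\theta^2:=\max\{a,\ \eps^2/32\},\qquad\lambda:=\eps/2,\qquad\eta:=\eps/8 .
\]
By Lemmas~\ref{lem:opt} and~\ref{lem:error}, $\vol(\supp(\vy))\le2/\eps$ and $\vzero\le\vr(\vy)\le\frac34\eps\vone$.
Let $y_{\min}$ be the smallest entry of $\vy$.
It is zero unless $\supp(\vy)=V$, which we can test by scanning the edges at $\supp(\vy)$, since $G$ is connected.
Return $\mD\vf$, where
\[
\vf:=a\vy+(\theta^2-a)\,y_{\min}\vone .
\]
This vector is nonnegative and has the same support as $\vy$.
Since $1/\theta\le\min\{\sqrt{2/\alpha},\,6/\eps\}$, the time bound follows from~\eqref{eq:time}.

Substituting $\vf$ into~\eqref{eq:lazy} gives
\[
\vr_{\vf}=\vr(\vy)+(\theta^2-a)\,\mW(\vy-y_{\min}\vone).
\]
The last term is nonnegative, so it remains to show that its entries are at most $\eps/4$.
This is trivial if $\theta^2=a$.
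Otherwise $\theta^2=\eps^2/32$, and it suffices to prove that $\vy-y_{\min}\vone\le(8/\eps)\vone$.

In this case $(1-\theta^2)\mN\vy=\vb-\vr(\vy)-\theta^2\vy\le\vb$, so $\mN\vy\le2\vb$.
Take an edge $uv$ with $\vy(u)>\vy(v)$, and let $\vone_U$ be the indicator vector of $U:=\{u':\vy(u')\ge\vy(u)\}$.
The value of $\vy$ drops along every edge leaving $U$, so
\[
\vy(u)-\vy(v)\le\sum_{\substack{u'v'\in E\\u'\in U,\ v'\notin U}}\bigl(\vy(u')-\vy(v')\bigr)=2\ip{\vone_U}{\mN\vy}\le4 .
\]
From any node, follow a shortest path to the set where $\vy$ equals $y_{\min}$.
All its nodes except the last lie in $\supp(\vy)$, so it has at most $2/\eps$ edges.
Thus $\vy-y_{\min}\vone\le(8/\eps)\vone$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Run Algorithm~\ref{alg:push} with $\theta^2:=a$, $\lambda:=\rho$, and $\eta:=\min\{\rho/2,\sqrt{\rho\xi/2}\}$, and return $\tilde{\vx}:=a\vy$.
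The ACL guarantee, the volume bound, and the running time follow from Lemmas~\ref{lem:opt} and~\ref{lem:error}, \eqref{eq:lazy}, and~\eqref{eq:time}.
Taking entrywise absolute values does not increase $\psi_\rho$, and $\psi_\rho(a\vx)=\alpha aF(\vx)$ for $\vx\ge\vzero$.
Hence $\min\psi_\rho=\alpha aF(\xs)$.
The gradient of $F$ at $\xs$ vanishes on $\supp(\xs)$, which contains $\supp(\vy-\xs)$.
Therefore
\[
\psi_\rho(\tilde{\vx})-\min\psi_\rho=\frac{\alpha a}{2}\,\|\vy-\xs\|_{\mM}^2\le2\eta^2\vol(\supp(\xs))\le\xi.\qedhere
\]
\end{proof}

\section{AI Disclosure}

The proofs and the text of this paper were produced by an AI system.
They have not been refereed or formally verified.

\begin{thebibliography}{LXYZ26}

\bibitem[ACL07]{ACL07}
R.~Andersen, F.~Chung, and K.~Lang.
Using PageRank to locally partition a graph.
\emph{Internet Mathematics}, 4(1):35--64, 2007.

\bibitem[AT06]{AT06}
A.~Auslender and M.~Teboulle.
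Interior gradient and proximal methods for convex and conic optimization.
\emph{SIAM Journal on Optimization}, 16(3):697--725, 2006.

\bibitem[BP98]{BP98}
S.~Brin and L.~Page.
The anatomy of a large-scale hypertextual web search engine.
\emph{Computer Networks and ISDN Systems}, 30:107--117, 1998.

\bibitem[CWY26]{CWY26}
G.~Cui, Z.~Wei, and M.~Yang.
Accelerating the local push primitive for PageRank computation.
arXiv:2609.12076, September 2026.
Theorem numbers and comparisons refer to the version with this title.
The paper is also listed as \emph{Revisiting local push: faster algorithms and optimal query complexity for PageRank and effective resistance}.

\bibitem[FM26]{FM26}
K.~Fountoulakis and D.~Mart\'inez-Rubio.
Complexity of classical acceleration for $\ell_1$-regularized PageRank.
arXiv:2602.21138, 2026.

\bibitem[FRS+19]{FRS19}
K.~Fountoulakis, F.~Roosta-Khorasani, J.~Shun, X.~Cheng, and M.~W. Mahoney.
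Variational perspective on local graph clustering.
\emph{Mathematical Programming}, 174:553--573, 2019.

\bibitem[FY22]{FY22}
K.~Fountoulakis and S.~Yang.
Open problem: running time complexity of accelerated $\ell_1$-regularized PageRank.
In \emph{COLT}, 2022.

\bibitem[LXYZ26]{LXYZ26}
R.-H. Li, Q.~Xu, Y.~Yang, and J.~Zhou.
Nearly optimal personalized PageRank computation.
arXiv:2610.06959, 2026.

\bibitem[MWP23]{MWP23}
D.~Mart\'inez-Rubio, E.~Wirth, and S.~Pokutta.
Accelerated and sparse algorithms for approximate personalized PageRank and beyond.
In \emph{COLT}, 2023.

\bibitem[Nes04]{Nes04}
Y.~Nesterov.
\emph{Introductory Lectures on Convex Optimization}.
Kluwer, 2004.

\bibitem[ST14]{ST14}
D.~A. Spielman and S.-H. Teng.
Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems.
\emph{SIAM Journal on Matrix Analysis and Applications}, 35(3):835--885, 2014.

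\bibitem[WY26]{WY26}
Z.~Wei and M.~Yang.
A simple active-set method for PageRank-based local graph clustering.
arXiv:2608.16339, 2026.

\bibitem[XZ13]{XZ13}
L.~Xiao and T.~Zhang.
A proximal-gradient homotopy method for the sparse least-squares problem.
\emph{SIAM Journal on Optimization}, 23(2):1062--1091, 2013.

\bibitem[Zho26]{Zho26}
B.~Zhou.
Accelerated local algorithms for personalized and regularized PageRank.
arXiv:2609.14918, 2026.

\end{thebibliography}

\end{document}
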